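\documentclass[a4paper,aps,prb,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\hh}{\mathsf{h}}

\begin{document}

\title{The optimal localisation threshold for cold atoms in $U(N)$ gauge potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact hopping anisotropy that guarantees localisation on a square lattice in a $U(N)$ gauge potential.
For every potential that depends on one coordinate only, we prove an explicit lower bound $G_N(r)$ on the smallest momentum-averaged Lyapunov exponent at all energies, where $r$ is the ratio of the tunnelling amplitudes.
The bound is optimal, even among potentials with a constant Wilson loop and irrational flux, and for $N=1$ it is the Aubry-Andr\'e value $\ln r$.
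Its zero $r_N$ is about $3.7$ for $U(2)$, $8.3$ for $U(3)$, and $0.92\,N^2$ for large $N$.
For a constant Wilson loop, the metal-insulator transition is confined to $1/r_N\le r\le r_N$, and neither end of this window can be improved.
\end{abstract}

\maketitle

\section{Introduction}

Laser-assisted tunnelling makes it possible to subject neutral atoms in an optical lattice to artificial magnetic fields~\cite{Jaksch}.
If the atoms have $N$ internal states, the hopping phases can be replaced by $U(N)$ matrices, with a Wilson loop that is either position dependent~\cite{Osterloh} or constant~\cite{Goldman}.
At irrational flux such a system can be driven from a metal to an insulator by increasing the ratio $r=t_y/t_x$ of the tunnelling amplitudes.
In the abelian case the inverse localisation length along $x$ equals $\max\{\ln r,0\}$ throughout the spectrum, and the transition takes place at $r=1$~\cite{AA,Herman,Jit,BJ}.

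Much less is known for non-abelian potentials.
Satija \textit{et al.}~\cite{Satija} found a transition that depends on energy and transverse momentum in a $U(2)$ model.
Mandal and Bhattacharya~\cite{MB} treated $U(3)$ potentials with both kinds of Wilson loop.
They computed spectra numerically, and located a transition analytically at $E=0$ for a special choice of fluxes.
In these reductions the $x$-hopping is a permutation, so the problem splits into scalar chains.
Exact mobility edges have since been obtained for some chains of this ``mosaic'' type~\cite{mosaic1,mosaic2}.
For an $SU(2)$ potential that does not split, Guan \textit{et al.}~\cite{Guan} observed numerically that the transition point widens into a region where extended and localised states coexist, with re-entrant patches far from $r=1$.

On the rigorous side, all Lyapunov exponents of broad classes of quasiperiodic matrix chains are known to be positive at sufficiently large coupling~\cite{GS,DK}, where Anderson localisation also holds~\cite{Klein}.
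Han and Schlag~\cite{HS} showed that positivity of the smallest exponent is by itself enough for localisation at almost every flux.
These works do not identify the optimal coupling.
Herman's method~\cite{Herman}, which does so for $N=1$, controls only the sum of the $N$ exponents.

Here we solve this problem for every $N$. For real $\lambda\ge1$, define
\begin{equation}
\label{G}
G_\lambda(r)=\frac{4\lambda}{\pi}\left[\int_0^{\pi/2\lambda}\arsinh\big(\sqrt r\,\sin s\big)\,ds-\int_0^{\pi/2}\arsinh\Big(\frac{\sin s}{\sqrt r}\Big)\,ds\right].
\end{equation}
This function increases strictly with $r$ from $-\infty$ to $\infty$. We denote its zero by $r_\lambda$.
We prove that the smallest Lyapunov exponent $\gamma_N$, the inverse of the longest localisation length, obeys
\begin{equation}
\label{main}
\inf\gamma_N=\max\{G_N(r),0\}\,.
\end{equation}
The infimum runs over all $U(N)$ potentials of the constant-Wilson-loop form (\ref{const}) with irrational flux, and over all energies in their spectra.
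After an average over the transverse momentum, the lower bound holds for every potential that depends on $x$ alone, including both $U(3)$ families of Ref.~\onlinecite{MB}.

Sec.~\ref{review} sets up the transfer matrices and lists the results that we quote.
Sec.~\ref{general} proves the lower bound without any assumption on the Wilson loop.
Sec.~\ref{constant} turns to constant Wilson loops, where we treat the metallic side and prove optimality.
Sec.~\ref{summary} discusses the outcome and what remains open.

\section{Review of transfer matrices in artificial gauge potentials}
\label{review}

We consider non-interacting atoms with $N\ge2$ flavours, described by
\begin{equation}
H=\sum_{m,n}\Big(\Psi^\dagger_{m+1,n}\,U_x(m)\,\Psi_{m,n}+r\,\Psi^\dagger_{m,n+1}\,U_y(m)\,\Psi_{m,n}\Big)+h.c.\,,
\end{equation}
where $r>0$, and $U_x(m)$ and $U_y(m)$ are arbitrary sequences in $U(N)$.
States of the form $e^{ikn}\psi_m$ obey a chain Hamiltonian $H(k)$:
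\begin{equation}
\label{chain}
U_x^\dagger(m)\,\psi_{m+1}+U_x(m-1)\,\psi_{m-1}+r\big[e^{-ik}U_y(m)+e^{ik}U_y^\dagger(m)\big]\psi_m=E\,\psi_m\,.
\end{equation}
A unitary gauge transformation, independent of $k$, sets $U_x=1$ and $U_y(m)=e^{i\Theta_m}$ with $\Theta_m$ Hermitian.
For a $2\pi$-periodic function $f$ we write $f_m=f(k-\Theta_m)$.
The transfer matrix across $L$ columns is then
\begin{equation}
M_L=T_L\cdots T_1\,,\qquad
T(\theta)=\begin{pmatrix}d(\theta)&-1\\1&0\end{pmatrix},\qquad d(\theta)=E-2r\cos\theta\,.
\end{equation}
For real $E$, its singular values $s_1\ge\dots\ge s_{2N}$ satisfy $s_{2N+1-i}=1/s_i$.
The Lyapunov exponents are $\gamma_i=\liminf_{L\to\infty} L^{-1}\langle\ln s_i\rangle$, where $\langle\cdot\rangle$ is the average over $k$ (or over the angle on which a function depends).

The upper left $N\times N$ block of $M_L$ is a Laurent polynomial in $e^{ik}$, whose leading coefficient is $r^L$ times a unitary matrix.
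The modulus of its determinant is at most $s_1\cdots s_N$. Jensen's formula therefore gives Herman's bound
\begin{equation}
\label{herman}
\langle\ln(s_1\cdots s_N)\rangle\ge LN\ln r\,.
\end{equation}

Let $\kappa(\theta)\ge0$ be the local decay rate at the energy $E_*=2+2r$:
\begin{equation}
\cosh\kappa(\theta)=1+r(1-\cos\theta)\,,\qquad \sinh(\kappa/2)=\sqrt r\,|\sin(\theta/2)|\,.
\end{equation}
Averaging $\ln(E_*-2\cos k_x-2r\cos\theta)$ over its two angles in either order shows that $\langle\kappa\rangle$ exceeds the same average at ratio $1/r$ by $\ln r$. Hence Eq.~(\ref{G}) can be written as
\begin{equation}
\label{G2}
G_\lambda(r)=\lambda\Big[\ln r-\frac1\pi\int_{\pi/\lambda}^{\pi}\kappa(\theta)\,d\theta\Big]\,.
\end{equation}
In particular $G_1=\ln r$. We shall need the fact that
\begin{equation}
\label{nine}
e^{\kappa(\pi/\lambda)}\ge9\qquad\text{if }\lambda\ge2\text{ and }r\ge r_\lambda\,.
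\end{equation}
By monotonicity in $r$, it suffices to show that $G_\lambda<0$ when $\sqrt r\sin(\pi/2\lambda)=4/3$. In that case $r\ge32/9$.
Substituting $z=\sqrt r\sin s$ and using convexity in $z^2$, we find that $\sqrt r$ times the first integral in Eq.~(\ref{G}) is
\begin{align}
\int_0^{4/3}\frac{\arsinh z\;dz}{\sqrt{1-z^2/r}}&\le\int_0^{4/3}\Big[1+(\sqrt2-1)\frac{9z^2}{16}\Big]\arsinh z\;dz\nonumber\\
&=\frac43\ln3-\frac23+(\sqrt2-1)\Big(\frac49\ln3-\frac{11}{108}\Big)<0.96\,.
\end{align}
Since $\arsinh z\ge z-z^3/6$, $\sqrt r$ times the second integral is at least $1-1/(9r)\ge31/32>0.96$. This proves Eq.~(\ref{nine}).

We use three results from the literature.

(A) Let $A(\theta)$ be an analytic periodic matrix function, iterated over $\theta\to\theta+2\pi\alpha$, and let $\mathcal L^p$ be the sum of its $p$ largest Lyapunov exponents.
Then $\mathcal L^p$ is jointly continuous in $(\alpha,A)$ at irrational $\alpha$.
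Along rational approximants of such an $\alpha$, the corresponding sum at fixed $\theta$ is at most $\mathcal L^p+o(1)$, uniformly in $\theta$.
Finally, suppose that $\alpha$ is irrational, the $p$-th exponent exceeds the next one, and $\mathcal L^p$ of $A(\cdot+ib)$ is affine in $b$ near $0$.
Then there is a continuous dominated invariant splitting whose upper part has dimension $p$.
These are Theorem~1.5, Lemma~5.1 and Theorem~1.2 of Ref.~\onlinecite{AJS}.

(B) Consider a self-adjoint block Jacobi chain with invertible hopping, whose coefficients are analytic functions sampled along a torus translation.
If its smallest torus-averaged exponent is bounded below by a positive constant for all energies and frequencies, then at any fixed phase it is Anderson localised for almost every frequency.
That is, it has a complete set of exponentially decaying eigenstates. This is Theorem~1.1 of Ref.~\onlinecite{HS}.

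(C) For an ergodic chain with unitary hopping and normalised density of states $d\nu$, the Thouless formula $\mathcal L^N(E)=N\int\ln|E-E'|\,d\nu(E')$ holds for all complex $E$~\cite{Thouless}.

\section{$U(N)$ gauge potential with arbitrary Wilson loop}
\label{general}

\noindent\textbf{Theorem 1.}
\textit{Let $1\le j\le N/2$ and $r\ge r_{N/j}$. For all sequences $U_x(m)$, $U_y(m)$, all real $E$ and all $L\ge1$,}
\begin{equation}
\label{thm1}
\big\langle\ln(s_{N-j+1}\cdots s_N)\big\rangle\ge L\,j\,G_{N/j}(r)-\frac N4\,.
\end{equation}
\textit{In particular, $\gamma_N\ge\max\{G_N(r),0\}$ for every $r>0$.}
\medskip

Throughout the proof, $p=N-j$, $\theta_0=\pi j/N\le\pi/2$ and $\kappa_0=\kappa(\theta_0)$, so that $e^{\kappa_0}\ge9$.
Angles are taken in $[-\pi,\pi]$, $a_\pm=\max\{\pm a,0\}$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.
The substitution $(E,k)\to(-E,k+\pi)$ preserves the singular values, so we take $E\ge0$.
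By Eqs.~(\ref{herman}) and (\ref{G2}), the theorem follows whenever
\begin{equation}
\label{target}
\langle\ln(s_1\cdots s_p)\rangle\le L\big[p\,\kappa_0+N\langle(\kappa-\kappa_0)_+\rangle\big]+\frac N4\,,
\end{equation}
because the square bracket equals $(N/\pi)\int_{\theta_0}^\pi\kappa\,d\theta$.

\subsection{Energies away from the band edge}

Suppose first that $0\le E\le2r$, and write $E=2r\cos\theta_1$.
The singular values of $T(\theta)$ are $e^{\pm\arsinh(|d|/2)}$.
With $g(d)=[\arsinh(|d|/2)-\kappa_0]_+$, the logarithm of the product of the $p$ largest singular values of $T_m$ is at most $p\kappa_0+\Tr g(d_m)$.
Now
\begin{equation}
|d(\theta)|^2=d_0(\theta+\theta_1)\,d_0(\theta-\theta_1)\,,\qquad d_0(\theta)=2\cosh\kappa(\theta)-2\,,
\end{equation}
and $g$ is a convex function of $\ln|d|$.
Thus $\langle g(d)\rangle\le\langle g(d_0)\rangle\le\langle(\kappa-\kappa_0)_+\rangle$, where we used $\cosh\kappa-1\le\sinh\kappa$.
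The product of the $p$ largest singular values is submultiplicative, so Eq.~(\ref{target}) follows.

For $E\ge E_*$ we prove Eq.~(\ref{thm1}) directly.
The upper left block of $M_L$ is $R_L\cdots R_1$, where $R_1=d_1$ and $R_m=d_m-R_{m-1}^{-1}$.
By induction, $R_m$ is Hermitian and $R_m\ge d_m-1\ge e^{f_m}\ge1$, with $f=\ln(2\cosh\kappa-1)$.
The sum of the $j$ smallest eigenvalues of $f_m$ is at least $jf(\theta_0)-\Tr[f(\theta_0)-f_m]_+$.
Since $f\le\kappa$ and $\langle f\rangle\ge\ln r$, the average of this expression is
\begin{equation}
\frac N\pi\int_0^{\theta_0}f\,d\theta\ge N\ln r-\frac N\pi\int_{\theta_0}^\pi\kappa\,d\theta=j\,G_{N/j}(r)\,.
\end{equation}
The product of the $j$ smallest singular values is supermultiplicative, and $s_i$ is at least the $i$-th singular value of any block of $M_L$. This gives Eq.~(\ref{thm1}).

\subsection{Local frame near the band edge}

It remains to treat $2r\le E\le E_*$, where the bound is tight. Here $0\le d\le2\cosh\kappa$.
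We pass to a frame adapted to each column.
If $\Theta_m$ and $\Theta_{m+1}$ differ, the change of frame between them can increase the growth.
The same mismatch also prevents a $p$-dimensional subspace from being optimally aligned at both columns.
We show that, on averaging over $k$, the loss always outweighs the gain.

Let $\sigma$ be the Pauli matrix $\sigma_x$ acting on the two blocks of $T$, and set
\begin{equation}
\bar\kappa=\max\{\kappa,\kappa_0\}\,,\qquad\beta=\artanh e^{-\bar\kappa}\,,\qquad\Lambda=e^{-\kappa_0}\,e^{-\beta\sigma}\,T\,e^{\beta\sigma}\,.
\end{equation}
Then $0\le\beta\le\beta_*=\artanh(1/9)$, and
\begin{equation}
e^{2\beta_*}=\tfrac54\,,\qquad\cosh^2\beta_*=\tfrac{81}{80}\,,\qquad e^{\beta_*}\cosh\beta_*=\tfrac98\,,\qquad\beta_*^2\le\sinh^2\beta_*=\tfrac1{80}\,.
\end{equation}
The matrix $T$ is affine in $d$, and $e^{\beta\sigma}$ diagonalises it when $d=2\cosh\bar\kappa$.
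With $c=d/(2\cosh\bar\kappa)\in[0,1]$, we therefore have
\begin{equation}
\Lambda=c\,\diag\big(e^{\bar\kappa-\kappa_0},e^{-\bar\kappa-\kappa_0}\big)+(1-c)\,e^{-\kappa_0}e^{-2\beta\sigma}\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The matrix multiplying $1-c$ has norm at most $\mu=5/36$. Define $h(\theta)$ and $\hh(\theta)$ by
\begin{equation}
\label{h}
e^{h}=\begin{cases}e^{\kappa-\kappa_0}\,,&|\theta|>\theta_0\,,\\ \mu+(1-\mu)\cosh\kappa/\cosh\kappa_0\,,&|\theta|\le\theta_0\,,\end{cases}
\qquad\hh=\diag(h,\ln\mu)\,.
\end{equation}
Note that $h_+=(\kappa-\kappa_0)_+$.
The positive matrix $B=c\diag(e^{\bar\kappa-\kappa_0},e^{-\bar\kappa-\kappa_0})+(1-c)\mu$ satisfies $B\le e^\hh$, and the Cauchy-Schwarz inequality gives $|a^\dagger\Lambda b|^2\le(a^\dagger Ba)(b^\dagger Bb)$ for all vectors $a,b$. Consequently
\begin{equation}
\label{contraction}
\Lambda=e^{\hh/2}\,C\,e^{\hh/2}\,,\qquad\|C\|\le1\,.
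\end{equation}
In the new frame,
\begin{equation}
\label{product}
M_L=e^{L\kappa_0}\,e^{\beta_L\sigma}\,\Lambda_L\Gamma_{L-1}\Lambda_{L-1}\cdots\Gamma_1\Lambda_1\,e^{-\beta_1\sigma}\,,\qquad\Gamma_m=e^{-\beta_{m+1}\sigma}e^{\beta_m\sigma}\,.
\end{equation}

\subsection{Loss due to misalignment}

Let $Q=\Phi\Phi^\dagger$ be an orthogonal projector of rank $p$, with $\Phi^\dagger\Phi=1$.
An invertible matrix $M$ changes volumes in its range by the logarithmic factor $\ell(M,Q)=\frac12\ln\det(\Phi^\dagger M^\dagger M\Phi)$.
These factors add when the subspace is carried through a product, and $\ln(s_1\cdots s_p)=\max_Q\ell(M_L,Q)$.

Fix a column and drop its index.
Let $P$ be the spectral projector of $\hh$ on $(0,\infty)$, which lives in the upper block.
Let $Q'$ project on the image under $\Lambda$ of the range of $Q$. We claim that
\begin{equation}
\label{loss}
\ell(\Lambda,Q)\le\Tr\hh_+-\Tr\big[w(\hh)(P-Q)^2\big]-\tfrac12\Tr\big[|\hh|(P-Q')^2\big]\,,\qquad w(h)=\frac{1-e^{-2|h|}}4\,.
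\end{equation}
We use the identity $\Tr[a(P-Q)^2]=\Tr[aP(1-Q)]+\Tr[a(1-P)Q]$, valid for any function $a$ of $\hh$, and treat the three factors in Eq.~(\ref{contraction}) in the order in which they act.

For the first factor, the Cauchy-Schwarz inequality for determinants, applied to $e^{\hh_+}\Phi$ and $e^{-\hh_-}\Phi$, gives
\begin{equation}
4\,\ell(e^{\hh/2},Q)\le\ln\det(\Phi^\dagger e^{2\hh_+}\Phi)+\ln\det(\Phi^\dagger e^{-2\hh_-}\Phi)\,.
\end{equation}
By Jacobi's identity for complementary minors, the first determinant is $e^{2\Tr\hh_+}\det(\Phi_\perp^\dagger e^{-2\hh_+}\Phi_\perp)$, where $\Phi_\perp$ is an isometry onto the range of $1-Q$.
The inequality $\ln\det Z\le\Tr(Z-1)$ for $Z>0$ then yields $\ell(e^{\hh/2},Q)\le\frac12\Tr\hh_+-\Tr[w(\hh)(P-Q)^2]$.

The factor $C$ contributes at most zero.
With $Q'=\Phi'\Phi'^\dagger$, the last factor contributes $-\frac12\ln\det(\Phi'^\dagger e^{-\hh}\Phi')$.
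By Jensen's inequality in the eigenbasis of $\Phi'^\dagger e^{-\hh}\Phi'$, this is at most $\frac12\Tr(\hh Q')=\frac12\Tr\hh_+-\frac12\Tr[|\hh|(P-Q')^2]$.
Adding the three contributions proves Eq.~(\ref{loss}).

Now carry any $p$-dimensional subspace through Eq.~(\ref{product}), and let $Q_m$ and $Q'_m$ be its projectors just before and just after $\Lambda_m$.
The two end factors $e^{\beta_L\sigma}$ and $e^{-\beta_1\sigma}$ contribute at most $2p\beta_*<N/4$.
The total logarithmic growth is thus at most
\begin{equation}
\label{total}
Lp\,\kappa_0+\sum_{m=1}^L\Tr(h_m)_++\sum_{m=1}^{L-1}\mathcal E_m+\frac N4\,,
\end{equation}
where
\begin{equation}
\label{Em}
\mathcal E_m=\ell(\Gamma_m,Q'_m)-\tfrac12\Tr\big[|\hh_m|(P_m-Q'_m)^2\big]-\Tr\big[w(\hh_{m+1})(P_{m+1}-Q_{m+1})^2\big]\,.
\end{equation}
To obtain Eq.~(\ref{target}), it suffices to bound $\mathcal E_m$ by a quantity that is independent of the subspace and has non-positive average.

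\subsection{Gain due to the change of frame}

Let $\delta=\|\beta_m-\beta_{m+1}\|_2$.
For $0\le t\le1$, put $\Gamma(t)=e^{-t\beta_{m+1}\sigma}e^{t\beta_m\sigma}$, and let $Q(t)$ project on the image under $\Gamma(t)$ of the range of $Q'_m$.
Then $Q(0)=Q'_m$ and $Q(1)=Q_{m+1}$. With $K=\dot\Gamma\Gamma^{-1}$,
\begin{equation}
\dot Q=(1-Q)KQ+QK^\dagger(1-Q)\,,\qquad\ell(\Gamma_m,Q'_m)=\int_0^1\mathrm{Re}\Tr(KQ)\,dt\,.
\end{equation}
In an eigenbasis of $\beta_{m+1}$, with eigenvalues $b_i$, one finds $K=X\otimes\sigma+Y\otimes1$, where
\begin{equation}
X_{il}=(\beta_m-\beta_{m+1})_{il}\cosh[t(b_i-b_l)]\,,\qquad Y_{il}=-(\beta_m-\beta_{m+1})_{il}\sinh[t(b_i-b_l)]\,.
\end{equation}
Thus $X$ is Hermitian with $\|X\|_2\le\delta\cosh\beta_*$, and $Y$ is anti-Hermitian with $\|Y\|_2\le\delta\sinh\beta_*$.

A Hermitian or anti-Hermitian generator contributes at most its own Hilbert-Schmidt norm to $\|\dot Q\|_2$, so $\|\dot Q\|_2\le\sqrt2\,e^{\beta_*}\delta$.
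In terms of $N\times N$ blocks we also have
\begin{equation}
\dot Q_{11}=(1-2Q_{11})XQ_{21}+Q_{12}X(1-2Q_{11})+[Y,Q_{11}-\tfrac12]\,,
\end{equation}
and the operator norms of $Q_{12}$ and $Q_{11}-\frac12$ are at most $\frac12$. It follows that
\begin{equation}
\label{speed}
\|\dot Q_{12}\|_2\le e^{\beta_*}\delta\,,\qquad\|\dot Q_{11}\|_2\le e^{\beta_*}\delta\,.
\end{equation}

Write $y_t=\|Q_{12}(t)\|_2$. Since $Y$ is anti-Hermitian, $\mathrm{Re}\Tr(KQ)=2\,\mathrm{Re}\Tr(XQ_{12})\le2\delta\,y_t\cosh\beta_*$.
We compare $y_t$ with $y_0$ for $t\le3/4$ and with $y_1$ for $t\ge3/4$, using Eq.~(\ref{speed}). This gives
\begin{equation}
\label{gain}
\ell(\Gamma_m,Q'_m)\le\big(\tfrac32y_0+\tfrac12y_1\big)\delta\cosh\beta_*+\tfrac{45}{64}\delta^2\,.
\end{equation}
We have $\frac12|\ln\mu|>0.98$, $w(\ln\mu)>0.245$ and $\frac12|h|\ge w(h)$.
The two terms subtracted in Eq.~(\ref{Em}) therefore add up to at least $0.98\,y_0^2+0.245\,y_1^2+\mathcal R$, where
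\begin{equation}
\mathcal R=\big\|(P_m-Q(0))_{11}\,w(h_m)^{1/2}\big\|_2^2+\big\|w(h_{m+1})^{1/2}\,(P_{m+1}-Q(1))_{11}\big\|_2^2\,.
\end{equation}
Maximising over $y_0$ and $y_1$, we get
\begin{equation}
\label{E1}
\mathcal E_m\le\Big(\frac{81}{80}\cdot\frac{3.25}{3.92}+\frac{45}{64}\Big)\delta^2-\mathcal R\le1.55\,\delta^2-\mathcal R\,.
\end{equation}

We evaluate $\mathcal R$ entry by entry, with an eigenvector $e'$ of $\Theta_{m+1}$ on the left and an eigenvector $e$ of $\Theta_m$ on the right.
Let $\theta'$ and $\theta$ be the corresponding eigenvalues of $k-\Theta_{m+1}$ and $k-\Theta_m$, and put $w'=w(h(\theta'))$ and $w=w(h(\theta))$.
Let $a$, $a'$, $\Pi$ and $Z$ be the entries of the upper left blocks of $P_m-Q(0)$, $P_{m+1}-Q(1)$, $P_{m+1}-P_m$ and $Q(1)-Q(0)$, respectively. Since $a'-a=\Pi-Z$,
\begin{equation}
w|a|^2+w'|a'|^2\ge\frac{ww'}{w+w'}\,|\Pi-Z|^2\ge\frac{ww'}{w+w'}\Big(\frac34|\Pi|^2-3|Z|^2\Big)\,.
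\end{equation}
The prefactor, read as zero if $w=w'=0$, is at most $1/8$. By Eq.~(\ref{speed}), $\sum|Z|^2\le\frac54\delta^2$.

Define $\mathcal W(\theta,\theta')=ww'/(w+w')$ if exactly one of the two angles lies in $[-\theta_0,\theta_0]$, and $\mathcal W=0$ otherwise.
In the first case $|\Pi|=|e'^\dagger e|$, and in the second $\Pi=0$.
Expanding $\delta^2$ in the same pair of bases, and using $1.55+\frac{15}{32}<\frac34\cdot2.7$, we arrive at
\begin{equation}
\label{E2}
\mathcal E_m\le\frac34\sum_{e,e'}|e'^\dagger e|^2\Big\{2.7\,[\beta(\theta)-\beta(\theta')]^2-\mathcal W(\theta,\theta')\Big\}\,.
\end{equation}
The right-hand side no longer depends on the subspace.

\subsection{Average over the transverse momentum}

Neither the overlaps $e'^\dagger e$ nor the differences $\varphi=\theta'-\theta$ depend on $k$.
By symmetry in $\theta$ and $\theta'$, it remains to prove, for $0<\varphi\le\pi$, the scalar inequality
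\begin{equation}
\label{scalar}
I_1\equiv\int_{-\pi}^\pi\mathcal W(\theta,\theta+\varphi)\,d\theta\ \ge\ 2.7\,I_2\,,\qquad I_2\equiv\int_{-\pi}^\pi[\beta(\theta+\varphi)-\beta(\theta)]^2\,d\theta\,.
\end{equation}
Let $z=|\sin(\theta/2)|/\sin(\theta_0/2)$ and $\chi=\cosh\kappa/\cosh\kappa_0$. Then
\begin{equation}
\label{chi}
\chi-1=\Big(1-\frac1{\cosh\kappa_0}\Big)(z^2-1)\,,\qquad1-\frac1{\cosh\kappa_0}\ge\frac{32}{41}\,.
\end{equation}
We write $\varphi=f\theta_0$ and $f_*=\min\{f,2\}$.

\emph{Lower bound on $I_1$.}
Suppose that $\theta$ is at distance at least $u\theta_0$ from $\pm\theta_0$ on the circle, with $0\le u\le1$, and put $S=\sin(\pi u/2)$.
Because $s\cot s$ decreases on $(0,\pi)$, the ratio $\sin(a\theta_0/2)/\sin(\theta_0/2)$ increases with $\theta_0$ for $0<a<1$ and decreases for $1<a\le2$.
Comparison with $\theta_0=\pi/2$ gives $|z^2-1|\ge S$.

For $|\theta|\le\theta_0$, Eq.~(\ref{h}) gives $e^{-|h|}\le1-\frac{31}{36}\cdot\frac{32}{41}S\le1-\frac23S$, so $w\ge S/3-S^2/9\ge2S/9$.
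For $|\theta|>\theta_0$ we have $e^{-h}\le1/\chi$, so $w\ge\frac14[1-(1+\frac{32}{41}S)^{-2}]\ge S/6$.
The last step holds because the middle expression is concave in $S$, vanishes at $S=0$ and exceeds $1/6$ at $S=1$.
Hence $\mathcal W\ge2S/21$ when one angle is inside $[-\theta_0,\theta_0]$, the other is outside, and both are at distance at least $u\theta_0$ from $\pm\theta_0$.

For $\theta=(1-s)\theta_0$ with $0<s<f_*$, the angle $\theta$ is inside, while $\theta+\varphi$ lies between $\theta_0+(f-s)\theta_0$ and $2\pi-\theta_0-s\theta_0$.
We may therefore take $u=\min\{s,f_*-s\}$.
The mirror pairs, with $\theta$ outside and $\theta+\varphi$ inside, contribute equally. Thus
\begin{equation}
\label{I1}
\frac{I_1}{\theta_0}\ge\frac8{21}\int_0^{f_*/2}\sin\frac{\pi u}2\,du=\frac{16}{21\pi}\Big(1-\cos\frac{\pi f_*}4\Big)\ge
\begin{cases}0.071\,f^2\,,&f\le1\,,\\0.071\,f\,,&1\le f\le2\,,\\0.242\,,&f\ge2\,.\end{cases}
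\end{equation}
Here we used that $[1-\cos(\pi f/4)]/f^2$ decreases, and $[1-\cos(\pi f/4)]/f$ increases, on $(0,2]$.

\emph{Upper bounds on $I_2$.}
The function $\beta$ is constant on $[-\theta_0,\theta_0]$.
For $\theta_0<\theta<\pi$ we have $d\beta/d\kappa=-1/(2\sinh\kappa)$ and $0\le d\kappa/d\theta=\tanh(\kappa/2)\cot(\theta/2)\le2/\theta_0$. Therefore
\begin{equation}
I_2\le\varphi^2\int_{-\pi}^\pi\Big(\frac{d\beta}{d\theta}\Big)^2d\theta\le\frac{\varphi^2}{\theta_0}\int_{\kappa_0}^\infty\frac{d\kappa}{\sinh^2\kappa}=\frac{2\varphi^2}{\theta_0(e^{2\kappa_0}-1)}\le\frac{\theta_0f^2}{40}\,.
\end{equation}
Since $0\le\beta\le\beta_*$ and the total variation of $\beta$ is at most $2\beta_*$, we also have $I_2\le2\beta_*^2\varphi\le\theta_0f/40$.

For a third bound, let $|\theta|>\theta_0$. Convexity of $\artanh$ gives $\beta\le\beta_*e^{-h}\le\beta_*/\chi$, and Eq.~(\ref{chi}) gives $\chi\ge1+\frac34(z^2-1)\ge z^{3/2}$. With $a=\theta_0/2$,
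\begin{equation}
\int_{\theta_0}^\pi\frac{d\theta}{z^3}=\sin a\cos a+\sin^3a\,\arsinh(\cot a)\le a\cos a\,(1+\sin a)\le\frac{3\sqrt3}4\,a<\frac23\theta_0\,.
\end{equation}
As $\beta\ge0$, this implies $I_2\le2\int\beta^2d\theta\le4\beta_*^2\cdot\frac53\theta_0\le\theta_0/12$. Altogether,
\begin{equation}
\label{I2}
\frac{I_2}{\theta_0}\le\min\Big\{\frac{f^2}{40},\frac f{40},\frac1{12}\Big\}\,.
\end{equation}

Eqs.~(\ref{I1}) and (\ref{I2}) give $I_1\ge2.8\,I_2$ in each of the three ranges of $f$.
So the right-hand side of Eq.~(\ref{E2}) has non-positive average, and Eq.~(\ref{total}) yields Eq.~(\ref{target}). This completes the proof of Theorem~1.

\subsection{Insulating phase for irrational fluxes}
\label{insulator}

Take any fixed $U,V\in U(N)$ and
\begin{equation}
\label{moth}
U_x=U\,,\qquad U_y(m)=V\diag\big(e^{-2\pi i\alpha_1m},\dots,e^{-2\pi i\alpha_Nm}\big)\,.
\end{equation}
The $U(3)$ potential with non-constant Wilson loop in Ref.~\onlinecite{MB} is the case in which $V=1$ and $U$ is a cyclic permutation.
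The chain is generated by a translation of the $N$-torus, and averaging over this torus includes averaging over $k$.
For $r>r_N$, Theorem~1 therefore verifies the hypothesis of (B) for all energies and all fluxes.
We conclude that \emph{for $r>r_N$ and any fixed $k$, the chain $H(k)$ is Anderson localised for almost every $(\alpha_1,\dots,\alpha_N)$.}

Exceptional fluxes do occur.
In the $U(3)$ example with $\alpha_2=\alpha_3=0$, two of every three sites of each scalar chain have the on-site energy $2r\cos k$.
The sequence $0,1,1,0,-1,-1,\dots$, with its zeros on the remaining sites, is an extended solution at $E=2r\cos k+1$ for every $r$.
The average over $k$ in Theorem~1 therefore cannot be dropped in general.

\section{$U(N)$ gauge potential with constant Wilson loop}
\label{constant}

We now take
\begin{equation}
\label{const}
U_x=U\,,\qquad U_y(m)=e^{2\pi i\alpha m}\,V\,,
\end{equation}
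with $U,V\in U(N)$ and $\alpha$ irrational. The Wilson loop has the constant modulus $|\Tr(UVU^\dagger V^\dagger)|$.
The vector $(\psi_m,U\psi_{m-1})$ is propagated by
\begin{equation}
\label{cocycle}
A(\theta)=\begin{pmatrix}UD(\theta)&-U\\U&0\end{pmatrix},\qquad D(\theta)=E-r\big(e^{i\theta}V+e^{-i\theta}V^\dagger\big)\,,
\end{equation}
at $\theta=2\pi\alpha m-k$.
By ergodicity, the $\gamma_i$ are now the actual growth rates for almost every $k$.
Every $H(k)$ has the same spectrum $\Sigma\subset[-E_*,E_*]$ as $H$.

\medskip
\noindent\textbf{Theorem 2.}
\textit{For the potentials (\ref{const}), Eq.~(\ref{main}) holds for every $r>0$. Moreover:}

\textit{(i) If $r>r_N$, then for all $U$, $V$ and $k$, the chain is Anderson localised for almost every $\alpha$.}

\textit{(ii) If $r<1/r_N$, then for all $U$, $V$ and irrational $\alpha$, we have $\gamma_N=0$ on all of $\Sigma$, and no $H(k)$ has a normalisable eigenstate.}

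\textit{(iii) If $r<r_N$, there are $U$, $V$ and a set of $\alpha$ of positive measure for which some open interval meets $\Sigma$ but contains no eigenvalue of any $H(k)$. If $r>1/r_N$, there are $U$, $V$, $\alpha$ and $E\in\Sigma$ with $\gamma_N(E)>0$.}
\medskip

Part (i) follows from Theorem~1 and (B), now on the one-dimensional torus. The other statements are proved below.

\subsection{Duality and the metallic phase}

Propagation along $y$, at momentum $k_x$, is governed by the dual chain
\begin{equation}
\label{dual}
r\big(V^\dagger\hat\psi_{n+1}+V\hat\psi_{n-1}\big)+\big[e^{-i(k_x+2\pi\alpha n)}U+h.c.\big]\hat\psi_n=E\,\hat\psi_n\,.
\end{equation}
It has the original form, with $(U,V,\alpha,r,E)$ replaced by $(V,U,-\alpha,1/r,E/r)$.
Denote its transfer matrix by $\hat A$ and its exponents by $\hat\gamma_i$. For real $E$ we claim that
\begin{gather}
\gamma_1+\dots+\gamma_N=N\ln r+\hat\gamma_1+\dots+\hat\gamma_N\,,\label{sum}\\
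\gamma_N\,\hat\gamma_N=0\quad\text{if }E\in\Sigma\,,\label{either}\\
E\text{ is not an eigenvalue of any }H(k)\quad\text{if }\hat\gamma_N>0\,.\label{noeig}
\end{gather}
These are matrix versions of known consequences of Aubry duality~\cite{AA,HP,GJYZ,Delyon}. We include the short derivations.

For a rational flux with reduced denominator $q$, let $\mathsf u$ be the cyclic shift and $\mathsf v=\diag(e^{2\pi i\alpha m})$ on $\mathbb C^q$. For real $k_x$ and complex $\theta$, set
\begin{equation}
\mathcal D=\det\big[E-e^{-ik_x}U\otimes\mathsf u-e^{ik_x}U^\dagger\otimes\mathsf u^\dagger-re^{i\theta}V\otimes\mathsf v-re^{-i\theta}V^\dagger\otimes\mathsf v^\dagger\big]\,.
\end{equation}
The matrix is periodic and block tridiagonal both in the eigenbasis of $\mathsf v$ and in that of $\mathsf u$.
The standard formula for such determinants~\cite{Molinari} gives
\begin{equation}
|\mathcal D|=\big|\det\big(A_q(\theta)-e^{iqk_x}\big)\big|=r^{Nq}\,\big|e^{iNq\theta}\det\big(\hat A_q(k_x)-e^{-iq\theta}\big)\big|\,,
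\end{equation}
where $A_q$ and $\hat A_q$ are the transfer matrices over one period.
We average $q^{-1}\ln|\mathcal D|$ over $k_x$ and $\mathrm{Re}\,\theta$ at fixed small $b=\mathrm{Im}\,\theta$, using Jensen's formula on each side.
We then let the flux tend to $\alpha$.
By (A), the partial sums of the periodic exponents have convergent averages and exceed their limits by at most $o(1)$, so they converge in $L^1$.
If $\gamma_i^{(b)}$ denotes the exponents of $A(\cdot+ib)$, the result is
\begin{equation}
\label{jensen}
\sum_{i=1}^{2N}\max\{\gamma_i^{(b)},0\}=N\ln r+\sum_{i=1}^N\max\{\hat\gamma_i,|b|\}\,.
\end{equation}
At $b=0$ this is Eq.~(\ref{sum}).

Suppose that $\gamma_N$ and $\hat\gamma_N$ are both positive.
For small $b$, the left-hand side of Eq.~(\ref{jensen}) is $\mathcal L^N$ of $A(\cdot+ib)$, by continuity, and the right-hand side is constant.
By (A), the growing and decaying subspaces form a continuous splitting.
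Unique ergodicity of the rotation makes the growth and decay uniform, so the Green's function is a bounded operator and $E\notin\Sigma$. This proves Eq.~(\ref{either}).

If $\psi$ is a normalisable eigenstate of $H(k)$, put $\phi(k_x)=\sum_me^{-imk_x}\psi_m$.
For almost every $k_x$, the sequence $\hat\psi_n=e^{ikn}\phi(k_x+2\pi\alpha n)$ solves Eq.~(\ref{dual}) and satisfies $\sum_n|\hat\psi_n|^2/(1+n^2)<\infty$.
It is non-zero for a set of $k_x$ of positive measure.
If $\hat\gamma_N>0$, however, Oseledets' theorem forces every non-zero solution to grow exponentially in at least one direction, for almost every $k_x$. This proves Eq.~(\ref{noeig}).

For $r<1/r_N$, Theorem~1 applied to the dual chain gives $\hat\gamma_N\ge G_N(1/r)>0$ at all energies.
Part (ii) now follows from Eqs.~(\ref{either}) and (\ref{noeig}).

\subsection{Potentials that saturate the bound}

Let $\mathsf Z$ be the cyclic permutation of the $N$ flavours, and choose
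\begin{equation}
\label{extremal}
V=\diag\big(e^{2\pi il/N}\big)_{l=1}^N\,,\qquad U=e^{i\varepsilon J}\,,\qquad J=\mathsf Z+\mathsf Z^\dagger\,.
\end{equation}
In the eigenbasis of $\mathsf Z$, the matrix $U$ is diagonal and $V$ is a cyclic permutation.
For real $\varepsilon$, the dual chain thus splits into $N$ scalar chains, which differ only by translations of $n$ and $k_x$.
All $\hat\gamma_i$ with $i\le N$ are therefore equal, and Eq.~(\ref{sum}) becomes
\begin{equation}
\label{difference}
\gamma_N-N\hat\gamma_N=N\ln r-\mathcal L^{N-1}\,.
\end{equation}
We show that, for small $\alpha$ and suitable real $\varepsilon$, there is an energy \emph{in the spectrum} at which the right-hand side exceeds $G_N(r)$ by as little as we please.
The adiabatic limit cannot be taken there directly, because the local decay rates cross.
We take it at an imaginary $\varepsilon$ and an energy above the spectrum, and then return to physical values by subharmonicity.

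\emph{The adiabatic limit.}
The matrix (\ref{cocycle}) is entire in $(E,\varepsilon)$.
Write $\mathcal L^{N-1}_\alpha(E,\varepsilon)$ for the sum of its $N-1$ largest exponents.
This is a decreasing limit of finite-length averages, taken along lengths $2^n$.
It is therefore plurisubharmonic in $(E,\varepsilon)$, and jointly upper semicontinuous in $(\alpha,E,\varepsilon)$.
At $\alpha=0$ it equals a continuous function $F(E,\varepsilon)$, the $\theta$-average of the sum of the $N-1$ largest logarithmic moduli of the eigenvalues of $A(\theta)$.

Let $\Omega$ be the disc $|E-E_*|\le\rho$, where $0<\rho<\min\{2,\,2r(1-\cos(\pi/N))\}$.
At $\varepsilon=0$ the logarithmic moduli are $\pm\mathrm{Re}\arcosh[E/2-r\cos(\theta+2\pi l/N)]$.
For $E\in\Omega$, the smallest non-negative one belongs to the angle nearest to zero, since $\mathrm{Re}\arcosh\zeta$ is non-decreasing in $\mathrm{Re}\,\zeta>0$. Hence
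\begin{equation}
\label{F}
F(E,0)=\frac N\pi\int_{\pi/N}^\pi\mathrm{Re}\arcosh\Big(\frac E2-r\cos\theta\Big)d\theta\,,\qquad F(E_*,0)=N\ln r-G_N(r)\,,
\end{equation}
and $F(E,0)$ is harmonic on $\Omega$.

Given $\eta>0$, choose $\tau>0$ so small that $|F(E,\varepsilon)-F(E,0)|<\eta$ for $E\in\Omega$ and $|\varepsilon|\le\tau$, and that $2\cosh2\tau<2+\rho/2$.
Consider the point $E_0=E_*+\rho/2$, $\varepsilon=i\tau/2$.
There, $e^g$ is an eigenvalue of $A(\theta)$ exactly when
\begin{equation}
\label{pencil}
D(\theta)-2\cosh(g+\tau J/2)
\end{equation}
is singular.
For real $g$ this matrix is real and symmetric. Since $\|J\|=2$, it is positive definite for $|g|\le\tau$, and it decreases strictly to $-\infty$ as $|g|$ grows beyond $\tau$.
Counted with multiplicity, there are thus $N$ positive and $N$ negative roots $g$, and they account for all the eigenvalues of $A(\theta)$.

At the smallest positive root, zero is the lowest eigenvalue of the matrix (\ref{pencil}).
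Its off-diagonal entries are negative, so this root is simple by the Perron-Frobenius theorem.
The $N-1$ largest eigenvalues of $A(\theta)$ are consequently separated from the rest for every real $\theta$.
Such a dominated splitting persists, and varies continuously, under small changes of $\alpha$~\cite{AJS}.
It follows that $\mathcal L^{N-1}_\alpha(E_0,i\tau/2)\to F(E_0,i\tau/2)$ as $\alpha\to0$.

Combining this with upper semicontinuity and compactness, we find that for all sufficiently small $\alpha$ the function
\begin{equation}
v(E,\varepsilon)=F(E,0)+2\eta-\mathcal L_\alpha^{N-1}(E,\varepsilon)
\end{equation}
is non-negative for $E\in\Omega$ and $|\varepsilon|\le\tau$, is superharmonic in each variable, and satisfies $v(E_0,i\tau/2)\le4\eta$.

\emph{Return to unitary hopping.}
In the upper half of the disc $|\varepsilon|\le\tau$, the real diameter has harmonic measure $1-\frac4\pi\arctan\frac12>\frac13$ as seen from $i\tau/2$. Hence
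\begin{equation}
\label{good}
v(E_0,\varepsilon)\le12\eta
\end{equation}
for a set of real $\varepsilon\in[-\tau,\tau]$ of positive measure. Fix a small irrational $\alpha$ and such an $\varepsilon$.

\emph{Return to the spectrum.}
Let $\mathcal P(E)$ be the harmonic extension to $\Omega$ of the boundary values of $\mathcal L^N$, minus $\mathcal L^N(E)$.
It is continuous by (A). By (C), it is the Green potential of $N\,d\nu$ in $\Omega$, so it is non-negative, harmonic off $\Sigma$, and zero on $\partial\Omega$.
Since $\mathcal L^N\ge0$ and the transfer matrices are uniformly bounded, $\mathcal P\le C_1$.

The moments of $\nu$ are continuous in $(\alpha,\varepsilon)$.
As $(\alpha,\varepsilon)\to0$, the measure $\nu$ therefore tends weakly to the distribution of $2\cos k_x+2r\cos k$, whose support contains $E_*$.
So $\mathcal P(E_0)\ge c_1>0$ once $\alpha$ and $\tau$ are small enough. In particular, $\Sigma$ meets $\Omega$.
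The constants $c_1$ and $C_1$ depend only on $N$, $r$ and $\rho$, and not on $\eta$.

Let $v_*$ be the minimum of $v(\cdot,\varepsilon)$ on $\Sigma\cap\Omega$.
The function $v-v_*\mathcal P/C_1$ is superharmonic off $\Sigma$, and non-negative on $\Sigma\cap\Omega$ and on $\partial\Omega$.
By the minimum principle it is non-negative at $E_0$, so $v_*\le12\eta\,C_1/c_1$.
At an energy $E\in\Sigma\cap\Omega$ where the minimum is attained, Eqs.~(\ref{difference}) and (\ref{F}) give
\begin{equation}
\label{sharp}
\gamma_N-N\hat\gamma_N\le G_N(r)+|F(E,0)-F(E_*,0)|+12\eta\,C_1/c_1\,.
\end{equation}
The last two terms can be made arbitrarily small by choosing first $\rho$ and then $\eta$.

By Eq.~(\ref{either}), either $\gamma_N=0$ at this energy, or the left-hand side of Eq.~(\ref{sharp}) equals $\gamma_N$.
Together with Theorem~1, this proves Eq.~(\ref{main}).

If $r<r_N$, the right-hand side of Eq.~(\ref{sharp}) can be made negative. Then $\hat\gamma_N>0$ at $E$, and by (A) also on an open interval around $E$.
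By Eq.~(\ref{noeig}), this interval contains no eigenvalue of any $H(k)$.
Fubini's theorem, applied to the set on which Eq.~(\ref{good}) holds, provides a single $\varepsilon$ that works for a set of $\alpha$ of positive measure.
This is the first statement of (iii).
The second follows by making the same construction at ratio $1/r$ and exchanging $x$ and $y$. The proof of Theorem~2 is complete.

Direct sums of $j$ copies of the potential (\ref{extremal}), each with $N/j$ flavours, show that the rate in Eq.~(\ref{thm1}) is also optimal whenever $j$ divides $N$.

\section{Summary and Discussions}
\label{summary}

We have obtained the optimal extension of the Aubry-Andr\'e-Herman bound to $U(N)$ gauge potentials. It holds at all energies and for arbitrary tunnelling matrices.
The threshold $r_N$ is the value of $r$ at which the two integrals in Eq.~(\ref{G}) are equal, which gives
\begin{equation}
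r_1=1\,,\qquad r_2\approx3.7\,,\qquad r_3\approx8.3\,.
\end{equation}
These rounded values play no part in the proofs.
For large $N$, put $\sqrt r=2Nz/\pi$. Then $\sqrt r$ times the bracket in Eq.~(\ref{G}) tends to $z\arsinh z-\sqrt{1+z^2}$, and therefore
\begin{equation}
\lim_{N\to\infty}\frac{r_N}{N^2}=\Big(\frac{2\sinh\xi}\pi\Big)^2\approx0.92\,,\qquad\xi\tanh\xi=1\,.
\end{equation}
Both $U(3)$ families of Ref.~\onlinecite{MB} are thus insulating, for almost all fluxes, when $r>r_3$.
The one with a constant Wilson loop has no localised state at any irrational flux when $r<1/r_3$.
Likewise, for almost every flux, the coexistence regions of the $SU(2)$ model of Ref.~\onlinecite{Guan} cannot extend beyond $1/r_2\le r\le r_2$.

The formula has a simple semiclassical interpretation.
The potential (\ref{extremal}) produces $N$ weakly coupled copies of the abelian band, displaced in $k$ by multiples of $2\pi/N$.
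The two integrals in Eq.~(\ref{G}) are proportional to the tunnelling actions between neighbouring band maxima, which lie $2\pi/N$ apart along $k$ and $2\pi$ apart along $k_x$.
Since $\varepsilon$ can be taken arbitrarily small, the modulus of the Wilson loop can be arbitrarily close to its abelian value $N$.
A nearly abelian Wilson loop therefore does not ensure, uniformly in the flux, that the transition lies near $r=1$.

Our results do not locate the mobility edges of a particular pair $U,V$ inside the window $1/r_N\le r\le r_N$.
On the metallic side we have proved a vanishing exponent and the absence of eigenstates, but not that the spectrum is purely absolutely continuous.
It would also be useful to know the optimal threshold at a fixed flux, such as the golden mean, since our extremal potentials require $\alpha\to0$.

\begin{thebibliography}{99}

\bibitem{Jaksch} D. Jaksch and P. Zoller, New J. Phys. \textbf{5}, 56 (2003).

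\bibitem{Osterloh} K. Osterloh, M. Baig, L. Santos, P. Zoller, and M. Lewenstein, Phys. Rev. Lett. \textbf{95}, 010403 (2005).

\bibitem{Goldman} N. Goldman, A. Kubasiak, P. Gaspard, and M. Lewenstein, Phys. Rev. A \textbf{79}, 023624 (2009).

\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).

\bibitem{Herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).

\bibitem{Jit} S. Jitomirskaya, Ann. of Math. \textbf{150}, 1159 (1999).

\bibitem{BJ} J. Bourgain and S. Jitomirskaya, J. Stat. Phys. \textbf{108}, 1203 (2002).

\bibitem{Satija} I. I. Satija, D. C. Dakin, and C. W. Clark, Phys. Rev. Lett. \textbf{97}, 216401 (2006).

\bibitem{MB} I. Mandal and A. Bhattacharya, \textit{Cold atoms in U(3) gauge potentials}, arXiv:1603.08526.

\bibitem{mosaic1} Y. Wang \textit{et al.}, \textit{One-dimensional quasiperiodic mosaic lattice with exact mobility edges}, Phys. Rev. Lett. \textbf{125}, 196604 (2020).

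\bibitem{mosaic2} Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, \textit{Exact mobility edges for 1D quasiperiodic models}, Commun. Math. Phys. \textbf{401}, 2521 (2023).

\bibitem{Guan} E. G. Guan, H. Yu, and G. Wang, \textit{Non-Abelian gauge potential driven localization transition in quasiperiodic optical lattices}, arXiv:1908.06839.

\bibitem{GS} I. Ya. Goldsheid and E. Sorets, Commun. Math. Phys. \textbf{145}, 507 (1992).

\bibitem{DK} P. Duarte and S. Klein, \textit{Positive Lyapunov exponents for higher dimensional quasiperiodic cocycles}, arXiv:1211.4002.

\bibitem{Klein} S. Klein, J. Funct. Anal. \textbf{273}, 1140 (2017).

\bibitem{HS} R. Han and W. Schlag, \textit{Non-perturbative localization for quasi-periodic Jacobi block matrices}, arXiv:2309.03423.

\bibitem{AJS} A. Avila, S. Jitomirskaya, and C. Sadel, \textit{Complex one-frequency cocycles}, J. Eur. Math. Soc. \textbf{16}, 1915 (2014), arXiv:1306.1605.

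\bibitem{Thouless} W. Craig and B. Simon, Commun. Math. Phys. \textbf{90}, 207 (1983); S. Kotani and B. Simon, Commun. Math. Phys. \textbf{119}, 403 (1988); J. Chapman and G. Stolz, Ann. Henri Poincar\'e \textbf{16}, 405 (2015).

\bibitem{HP} A. Haro and J. Puig, Nonlinearity \textbf{26}, 1163 (2013).

\bibitem{GJYZ} L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, \textit{Multiplicative Jensen's formula and quantitative global theory of one-frequency Schr\"odinger operators}, arXiv:2306.16387.

\bibitem{Delyon} F. Delyon, J. Phys. A \textbf{20}, L21 (1987).

\bibitem{Molinari} L. G. Molinari, Linear Algebra Appl. \textbf{429}, 2221 (2008).

\end{thebibliography}

\end{document}
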